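# The Kakeya problem for circular arcs: the semicircle is the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed circular arc can be moved to any position within a set of arbitrarily small area if and only if it is shorter than a semicircle. This completes the answer to a question asked by Cunningham in 1974. For every longer proper arc we find the exact infimum of the swept area when the centre is displaced by at most a diameter. More generally, an arbitrary subset of finitely many concentric spheres in $\mathbb R^n$ can be moved to any position within arbitrarily small volume if and only if it misses some line through the centre.

## 1. Introduction

Throughout, $n\ge2$, $S=S^{n-1}$ is the unit sphere with surface measure $\sigma$, $B(z,r)$ is an open ball, and $m$ is Lebesgue outer measure. A *path* is a continuous map defined on $[0,1]$. A *motion* is a family of maps
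$$M_t(x)=\gamma(t)+Q(t)x,\qquad M_0=\mathrm{id},$$
where $\gamma$ is a path in $\mathbb R^n$ and $Q$ is a path in $SO(n)$. For $E\subset\mathbb R^n$ and an orientation-preserving isometry $g$, put
$$\mathcal A(E,g)=\inf\Big\{m\Big(\bigcup_t M_t(E)\Big): M\text{ is a motion with }M_1=g\Big\}.$$
The set $E$ has the *strong Kakeya property* $(K^s)$ if $\mathcal A(E,g)=0$ for every $g$.

### Previous results

Cunningham [Cu] asked whether circular arcs have this property. The following sets are known to have it.

- Arcs of the unit circle of length less than $1.32$ (Héra and Laczkovich [HL]).
- A circle with arbitrarily small neighbourhoods of two antipodal points removed, and hence every arc shorter than a semicircle (Chang and Csörnyei [CC]).
- A circle with just two antipodal points removed (Joseph, Keleti, Kökényesi, Máthé and Schmidt [JKKMS], November 2026).

The full circle fails $(K^s)$ for a topological reason that does not apply to proper arcs. Whether every proper arc has $(K^s)$ is posed as an open problem in [HL] and [CHL], and again in 2026 in [LM].

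Two related questions have also been asked. Can a circle be translated within a null set if only one point is deleted at each moment [CC, §1.5]? Can finite unions of concentric arcs have $(K^s)$ [CHL, §1]?

In higher dimensions, spheres [CDK] and rectifiable hypersurfaces [LWW] can be moved within a null set if a time-dependent set of surface measure zero is deleted.

### New results

**Theorem 1.** *Let $E$ be any subset of the unit circle $S^1$.*

*(a) $E$ has $(K^s)$ if and only if it omits a pair of antipodal points. In particular, a closed arc has $(K^s)$ if and only if its length is less than $\pi$.*

*(b) Suppose that $E\ne S^1$ and $E\cup(-E)=S^1$, as holds for every closed arc of length in $[\pi,2\pi)$. Then $\mathcal A(E,g)=F(d)$, where $d=|g(0)|$ and the function $F$ does not depend on $E$. Moreover,*
$$F(d)=2\arcsin\frac d2+d\sqrt{1-\frac{d^2}{4}}\qquad(0\le d\le2),$$
$$\pi\big(1+\lfloor d/6\rfloor\big)\le F(d)\le d+\frac\pi2\qquad(d\ge2).$$

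For example, when the centre is displaced by $2$, the infimum of the swept area is $0$ for closed arcs of length less than $\pi$. It is exactly $\pi$ for all closed arcs of length in $[\pi,2\pi)$.

The lower bounds come from the following inequality.

**Theorem 2.** *Let $\gamma$ be a path in $\mathbb R^n$, and let $N\subset\mathbb R^n$ satisfy*
$$\gamma(t)+u\in N\quad\text{or}\quad\gamma(t)-u\in N\qquad\text{for all }t\in[0,1],\ u\in S.\tag{1}$$
*Then*
$$m\big(N\cap B(\gamma(0),3)\big)\ \ge\ m\big(B(\gamma(0),1)\setminus B(\gamma(1),1)\big).$$

If one point is deleted from a moving unit circle at each moment, in any manner, the swept set satisfies (1). So Theorem 2 answers the question of Chang and Csörnyei in the negative.

Theorem 1(a) is a special case of the next result, which also settles the question about concentric arcs.

**Theorem 3.** *Let $E\subset\mathbb R^n$ be any subset of a finite union of spheres of positive radii centred at $0$. If some line through $0$ misses $E$, then $E$ has $(K^s)$. Otherwise $\mathcal A(E,g)>0$ whenever $g(0)\ne0$.*

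Thus, in every dimension, a closed hemisphere fails $(K^s)$, while a sphere with two antipodal points removed has it.

The "if" part of Theorem 1(a) is the theorem of [JKKMS]. The converse, Theorem 1(b), Theorem 2 and the general case of Theorem 3 are new. We do not determine $F(d)$ exactly for $d>2$.

### Methods and credit

The analogue of Theorem 1(a) for great circles moving on the sphere $S^2$ is proved in [JKKMS], using an argument from [Cu]. In that setting the antipodal map of every great circle is the restriction of a single isometry of $S^2$. In the plane the antipodal map changes with the moving centre. Our main observation is that it still preserves measure if each point is reflected at the *first* moment at which the circle reaches it (Section 2).

The construction in Section 3 adapts the Venetian blinds and the small-neighbourhood principle of [CC]. Baire category was used in Kakeya problems in [Kö] and [CC]. The idea of making the exceptional points vary continuously, and then following them by a rotation, comes from [JKKMS]. Our proofs of Theorems 1–3 do not rely on results from these papers.

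## 2. The first-exit map

Let $\gamma$ be a $C^1$ path and let $s\ne0$ be real. The map
$$\Phi_s:[0,1]\times S\to\mathbb R^n,\qquad \Phi_s(t,u)=\gamma(t)+su,$$
has Jacobian
$$J\Phi_s(t,u)=|s|^{n-1}\,|\gamma'(t)\cdot u|.\tag{2}$$
Indeed, its partial derivatives are $\gamma'(t),se_1,\dots,se_{n-1}$, where the $e_i$ form an orthonormal basis of $u^\perp$.

Now let $\gamma$ be an arbitrary path, and put
$$X=B(\gamma(0),1)\setminus\overline B(\gamma(1),1).$$
For $x\in X$ define
$$\tau(x)=\min\{t:|x-\gamma(t)|=1\},\qquad u(x)=x-\gamma(\tau(x)),$$
$$T_s(x)=\gamma(\tau(x))+s\,u(x).$$
Then $0<\tau(x)<1$ and $u(x)\in S$. For $q\in[0,1]$, the set
$$\{\tau>q\}=\Big\{x\in X:\max_{t\le q}|x-\gamma(t)|<1\Big\}$$
is open. Hence $\tau$ and $T_s$ are Borel maps.

**Lemma 4.** *If $|s|\ge1$, then $m(T_s^{-1}(G))\le |s|^{1-n}m(G)$ for every $G\subset\mathbb R^n$.*

*Proof.* Since $T_1$ is the identity, we may assume $s\neq1$. By outer regularity we may assume that $G$ is open.

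*Step 1: $T_s$ is injective.* Suppose that $T_s(x)=T_s(x')=y$ and $\tau(x)\le\tau(x')$. Put $z=\gamma(\tau(x))$ and $u=u(x)$, so that $x=z+u$ and $y=z+su$. Since $\tau(x)\le\tau(x')$, we have $x'\in\overline B(z,1)$. Also
$$|y-x'|=|s-1|=|y-x|.$$
If $s\le-1$, then $x$ is the unique point of $\overline B(z,1)$ farthest from $y$. If $s>1$, it is the unique point of $\overline B(z,1)$ nearest to $y$. In either case $x'=x$.

*Step 2: $C^1$ paths.* Consider the Borel set
$$W=\{(t,u):\ \Phi_1(t,u)\in X,\ \ \tau(\Phi_1(t,u))=t,\ \ \Phi_s(t,u)\in G\}.$$
The map $\Phi_1$ is a bijection from $W$ onto $T_s^{-1}(G)$, with inverse $x\mapsto(\tau(x),u(x))$. On $W$ we have $\Phi_s=T_s\circ\Phi_1$, so $\Phi_s$ is injective there by Step 1. The area formula and (2) give
$$m(G)\ge m(\Phi_s(W))=\int_WJ\Phi_s=|s|^{n-1}\int_WJ\Phi_1=|s|^{n-1}m(T_s^{-1}(G)).$$

*Step 3: arbitrary paths.* Choose $C^1$ paths $\gamma_k$ that converge uniformly to $\gamma$ and have the same endpoints. They define the same set $X$, and maps $\tau_k$ and $T_{s,k}$ on it. For rational $q\in[0,1]$ let
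$$K_q=\bigcap_{t\le q}\overline B(\gamma(t),1).$$
Each $K_q$ is convex, so its boundary is null. Fix $x\in X$ outside the null set $\bigcup_q\partial K_q$. We claim that $\tau_k(x)\to\tau(x)$.

If $q<\tau(x)$, then $\max_{t\le q}|x-\gamma(t)|<1$, so $\tau_k(x)>q$ for large $k$.

If $q>\tau(x)$, then $K_q$ lies in the ball $\overline B(\gamma(\tau(x)),1)$, which has $x$ on its boundary. So $x$ is not an interior point of $K_q$, and therefore $x\notin K_q$. Thus $|x-\gamma(t)|>1$ for some $t\le q$, and $\tau_k(x)<q$ for large $k$. This proves the claim.

It follows that
$$T_{s,k}(x)=sx+(1-s)\gamma_k(\tau_k(x))\to T_s(x)$$
for almost every $x\in X$. Since $G$ is open, $1_G\circ T_s\le\liminf_k 1_G\circ T_{s,k}$ almost everywhere. Fatou's lemma and Step 2 finish the proof. ∎

**Proof of Theorem 2.** Put $B_0=B(\gamma(0),1)$, $H=B(\gamma(0),3)\setminus B_0$ and $T=T_{-1}$. For $x\in X$ we have $x\in B_0$ and $|T(x)-x|=2$, so $T(x)\in H$. By (1), at least one of $x$ and $T(x)$ lies in $N$. Hence
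$$X\subset(N\cap B_0)\cup T^{-1}(N\cap H).$$
By Lemma 4 and the measurability of $B_0$,
$$m(X)\le m(N\cap B_0)+m(N\cap H)=m\big(N\cap B(\gamma(0),3)\big).$$
Finally, $X$ differs from $B_0\setminus B(\gamma(1),1)$ by a null set. ∎

**Proof of the second assertion of Theorem 3.** Let $R$ be the finite set of radii. After scaling we may assume $\min R=1$. Suppose that every line through $0$ meets $E$. Let $M$ be a motion with $M_1=g$, let $\gamma(t)=M_t(0)$, and let $N$ be the swept set.

For $x\in X$, the line $\gamma(\tau(x))+\mathbb Ru(x)$ meets $M_{\tau(x)}(E)$. So $T_s(x)\in N$ for some $s\in R\cup(-R)$. Lemma 4 gives $m(X)\le2\,\#R\cdot m(N)$. Therefore
$$\mathcal A(E,g)\ge\frac{m\big(B(0,1)\setminus B(g(0),1)\big)}{2\,\#R},$$
which is positive when $g(0)\ne0$. ∎

## 3. Constructing motions

Fix a finite nonempty set $R\subset(0,\infty)$ and put $C=\sum_{r\in R}r^{n-1}$. For a compact set $A\subset S$ and an open set $G\subset\mathbb R^n$, write
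$$RA=\{ru:r\in R,\ u\in A\},\qquad \Omega(A,G)=\{z:z+RA\subset G\}.$$
The set $\Omega(A,G)$ is open, because $RA$ is compact, and it increases with $G$. By (2) and the area formula, every segment $[p,p+v]$ satisfies
$$m\big([p,p+v]+RA\big)\le C\int_A|u\cdot v|\,d\sigma(u).\tag{3}$$

If $v=v'+v''$, we can replace the segment $[p,p+v]$ by a *zigzag*. This is the polygonal path from $p$ that alternates the steps $v'/k$ and $v''/k$, taking each $k$ times. For large $k$ it lies in any prescribed open set containing the segment.

**Lemma 5.** *Let $a\in S$, $0<\delta<1/2$ and $A=\{u\in S:|u-a|\le\delta\}$. Let $L$ be a segment of length $\ell$ perpendicular to $a$, let $U\supset L$ be open, and let $\varepsilon>0$. Then there are an open set $G$ with $m(G)<\varepsilon$ and a polygonal path in $U$ with the same endpoints as $L$, all of whose edges lie in $\Omega(A,G)$ except for edges of total length at most $6\delta\ell$.*

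*Proof.* Write $L=[p,p+\ell v]$ with $|v|=1$ and $v\perp a$. For $u\in A$ we have $u\cdot a\ge1/2$ and $|u\cdot v|\le\delta$. Hence
$$h(u)=-\frac{u\cdot v}{u\cdot a}\in[-2\delta,2\delta].$$
Fix a large integer $k$. For $1\le j\le k$ put
$$s_j=-2\delta+\frac{4\delta j}k,\qquad v_j=v+s_ja,\qquad A_j=\Big\{u\in A:\ s_j-\frac{4\delta}k\le h(u)\le s_j\Big\}.$$
Separately, put $s_0=0$ and $v_0=v$. The compact sets $A_j$ cover $A$, and each point lies in at most two of them. Moreover,
$$|u\cdot v_j|=|u\cdot a|\,|s_j-h(u)|\le4\delta/k\qquad(u\in A_j).\tag{4}$$

We construct open sets $G_1,\dots,G_k$ and successive polygonal paths in $U$, with edges labelled good or bad. After stage $j$ the following will hold:

- the vectors of the good edges are positive multiples of $v_j$, with sum $\ell v_j$;
- the good edges lie in the open set $U_j=U\cap\bigcap_{1\le i\le j}\Omega(A_i,G_i)$.

At stage $0$ the path is the single good edge $L$, and $U_0=U$.

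At stage $j\ge1$, keep all bad edges. Each good edge has a vector of the form
$$\lambda v_{j-1}=\lambda v_j+\lambda(s_{j-1}-s_j)a.$$
Replace this edge by a corresponding zigzag inside $U_{j-1}$. Call the new edges parallel to $v_j$ good, and those parallel to $a$ bad. The new bad edges have total length $\ell|s_j-s_{j-1}|$.

Let $P_j$ be the union of the new good edges. By (3) and (4), there is an open set $G_j\supset P_j+RA_j$ with
$$m(G_j)<\frac{4C\ell\delta}{k}\,\sigma(A_j)+\frac1{k^2}.$$
Both required properties now hold for $j$.

Put $G=\bigcup_jG_j$. The final good edges lie in $U_k\subset\Omega(A,G)$. For large $k$,
$$m(G)<\frac{8C\ell\delta\,\sigma(S)+1}{k}<\varepsilon.$$
The bad edges have total length $\ell(|s_1|+s_k-s_1)\le6\delta\ell$. ∎

**Lemma 6.** *For any linearly independent $a,a'\in S$ there are closed caps $A,A'$ of positive radius, centred at $a,a'$, with the following property. For every segment $L$, open set $U\supset L$ and $\varepsilon>0$, there are an open set $G$ with $m(G)<\varepsilon$ and a polygonal path joining the endpoints of $L$ inside*
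$$U\cap\big(\Omega(A,G)\cup\Omega(A',G)\big).$$

*Proof.* We have $a^\perp+(a')^\perp=\mathbb R^n$. So there is $\kappa\ge1$ such that every vector $v$ can be written as
$$v=w+w',\qquad w\perp a,\quad w'\perp a',\quad |w|+|w'|\le\kappa|v|.$$
Let $A,A'$ be the caps of Lemma 5 with $\delta=1/(12\kappa)$.

Let $L$ have length $\ell$. Replace it by a zigzag in $U$ of length at most $\kappa\ell$, each of whose edges is perpendicular to $a$ or to $a'$. Apply Lemma 5 to each of these finitely many edges, with the appropriate cap. We obtain an open set $G_1$ with $m(G_1)<\varepsilon/4$ and a polygonal path in $U$. Its edges lie in $\Omega(A,G_1)\cup\Omega(A',G_1)$, apart from exceptional edges of total length at most $6\delta\kappa\ell=\ell/2$.

Repeat the procedure on each exceptional edge. In round $j$, use open sets whose union $G_j$ has measure less than $2^{-j-1}\varepsilon$. After $j$ rounds the exceptional edges have total length at most $2^{-j}\ell$. If $P$ is their union, then (3) gives
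$$m(P+RS)\le C\sigma(S)2^{-j}\ell.$$
For large $j$ we can therefore choose an open set $G_0\supset P+RS$ with $m(G_0)<\varepsilon/2$. Take $G=G_0\cup G_1\cup\dots\cup G_j$. ∎

**Proposition 7.** *Let $\gamma_0$ be a path in $\mathbb R^n$ and let $\varepsilon>0$. There are a path $\gamma$ with the same endpoints and $\|\gamma-\gamma_0\|_\infty<\varepsilon$, and an open set $G$ with $m(G)<\varepsilon$, such that for every $t$ the set*
$$Z_t=\{u\in S:\ \gamma(t)+ru\notin G\text{ for some }r\in R\}$$
*is contained in a pair of antipodal points.*

*Proof.* By the Lindelöf property, there is a sequence of pairs of caps $(A_i,A_i')$, $i\ge1$, given by Lemma 6, such that the sets $A_i\times A_i'$ cover all linearly independent pairs in $S\times S$.

Let $\mathcal P$ be the complete metric space of paths with the same endpoints as $\gamma_0$, under the supremum metric. Let $\mathcal U_i$ consist of those $\gamma\in\mathcal P$ for which some open set $G_i$ satisfies
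$$m(G_i)<2^{-i}\varepsilon,\qquad\gamma([0,1])\subset\Omega(A_i,G_i)\cup\Omega(A_i',G_i).\tag{5}$$
The set $\mathcal U_i$ is open, since the same $G_i$ works for all nearby paths.

It is also dense. Approximate a given path by a piecewise linear one with very short edges. Apply Lemma 6 to each edge, taking for $U$ a small ball containing that edge, and making the total measure of the resulting open sets less than $2^{-i}\varepsilon$. Traverse each replacement path during the time interval of the edge it replaces.

By Baire's theorem there is $\gamma\in\bigcap_i\mathcal U_i$ with $\|\gamma-\gamma_0\|_\infty<\varepsilon$. Choose sets $G_i$ as in (5) and put $G=\bigcup_iG_i$, so that $m(G)<\varepsilon$.

Suppose that $u,u'\in Z_t$ are linearly independent, and choose $i$ with $(u,u')\in A_i\times A_i'$. Then $\gamma(t)$ lies in neither $\Omega(A_i,G_i)$ nor $\Omega(A_i',G_i)$. This contradicts (5). ∎

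Because $G$ is open, the set $\{(t,u):u\in Z_t\}$ is compact. The next lemma uses this to follow the exceptional directions by a continuous rotation.

**Lemma 8.** *Let $Y$ be either $S$ or the projective space of lines through $0$, and let $y_0\in Y$. Suppose that $Z\subset[0,1]\times Y$ is compact and has at most one point over each $t\in[0,1]$. Then there is a path $Q$ in $SO(n)$ such that $Q(t)y_0=y$ for all $(t,y)\in Z$.*

*Proof.* By adding at most two points, we may assume that $Z$ has points over $0$ and $1$. Then $Z$ is the graph of a function $f:I\to Y$, where $I\subset[0,1]$ is compact and contains $0$ and $1$. Since its graph is compact, $f$ is continuous.

Extend $f$ across each component of $[0,1]\setminus I$ by a shortest geodesic, traversed at constant speed. By uniform continuity, the lengths of these geodesics tend to zero with the lengths of the intervals. So the extension is continuous. The map $SO(n)\to Y$, $Q\mapsto Qy_0$, is a fibre bundle, and the extended path lifts to the required path $Q$. ∎

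**Proof of the first assertion of Theorem 3.** Let $E\subset RS$ miss a line $y_0$ through $0$. Given $g$ and $\varepsilon>0$, apply Proposition 7 to a path from $0$ to $g(0)$. Then apply Lemma 8 to
$$Z=\{(t,\mathbb Ru):u\in Z_t\}.$$
We obtain a path $Q$ such that the line $Q(t)y_0$ contains $Z_t$ for every $t$.

Let $ru\in Q(t)E$, where $r\in R$ and $u\in S$. Then $u\notin Q(t)y_0$, so $u\notin Z_t$, and hence $\gamma(t)+ru\in G$. Thus
$$\gamma(t)+Q(t)E\subset G\qquad\text{for all }t.$$

To correct the initial and final positions, first rotate about $0$ from the identity to $Q(0)$, and at the end rotate about $g(0)$ to reach $g$. This is possible because $SO(n)$ is path connected. These rotations sweep only subsets of finitely many spheres. Hence $\mathcal A(E,g)\le m(G)<\varepsilon$. ∎

This proves Theorem 3, and with it Theorem 1(a).

## 4. The least area: proof of Theorem 1(b)

Let $n=2$. Define $F(d)$ as the infimum of $m(N)$ over all pairs $(\gamma,N)$ that satisfy (1) and $|\gamma(1)-\gamma(0)|=d$. Let $E\subsetneq S^1$ satisfy $E\cup(-E)=S^1$, and put $d=|g(0)|$.

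**The equality $\mathcal A(E,g)=F(d)$.** The set swept by any motion of $E$ satisfies (1). So $\mathcal A(E,g)\ge F(d)$.

Conversely, let $\varepsilon>0$ and choose an admissible pair $(\gamma_0,N)$ with $m(N)<F(d)+\varepsilon$. By enlarging $N$ and applying an isometry, we may assume that $N$ is open and that $\gamma_0$ runs from $0$ to $g(0)$. The set
$$V=\{z:\text{ for every }u\in S^1,\ z+u\in N\text{ or }z-u\in N\}$$
contains $\gamma_0([0,1])$, and it is open by compactness of $S^1$. Proposition 7 with $R=\{1\}$ therefore provides a path $\gamma$ in $V$ and an open set $G$ with $m(G)<\varepsilon$. Consider the compact set
$$Z=\{(t,u)\in[0,1]\times S^1:\gamma(t)+u\notin N\cup G\}.$$
Each of its fibres is contained in an antipodal pair, by Proposition 7. No fibre contains both points of such a pair, since $\gamma(t)\in V$. So each fibre has at most one point.

Apply Lemma 8 with $Y=S^1$ and $y_0\in S^1\setminus E$. This gives a path $Q$ with $\gamma(t)+Q(t)E\subset N\cup G$ for all $t$. After adding initial and final rotations as before, we get $\mathcal A(E,g)<F(d)+2\varepsilon$.

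**The value for $d\le2$.** Write $d=2\sin(\phi/2)$ with $0\le\phi\le\pi$. The claimed value is $\phi+\sin\phi$. Two unit discs with centres at distance $d$ intersect in area $\pi-\phi-\sin\phi$. So Theorem 2 gives $F(d)\ge\phi+\sin\phi$.

For the reverse inequality, identify $\mathbb R^2$ with $\mathbb C$. Translate the closed upper semicircle along the path $\gamma(t)=e^{i\phi t}$, whose endpoints are at distance $d$. The swept set
$$N=\{e^{i\psi}+e^{i\theta}:\ 0\le\psi\le\phi,\ 0\le\theta\le\pi\}$$
satisfies (1). If $\theta<\psi$, then interchanging $\theta$ and $\psi$ gives another allowed pair representing the same point. So pairs with $\psi\le\theta$ suffice. For these the Jacobian has absolute value $\sin(\theta-\psi)$, and
$$m(N)\le\int_0^\phi\!\!\int_\psi^\pi\sin(\theta-\psi)\,d\theta\,d\psi=\int_0^\phi(1+\cos\psi)\,d\psi=\phi+\sin\phi.$$

**The bounds for $d\ge2$.** Translate the upper semicircle horizontally by $d$. It stays in the region swept by the upper half-disc, which has area $d+\pi/2$. This gives the upper bound.

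For $2\le d<6$ the lower bound is $\pi$, which follows directly from Theorem 2. Now let $d\ge6$, and let $(\gamma,N)$ be admissible with $\gamma(0)=(0,0)$ and $\gamma(1)=(d,0)$. For $0\le j\le\lfloor d/6\rfloor$, choose a point $z_j$ of the path with first coordinate $6j$.

One endpoint of $\gamma$ is at distance at least $3$ from $z_j$. Apply Theorem 2 to the part of the path from $z_j$ to that endpoint, reversed if necessary. This gives $m(N\cap B(z_j,3))\ge\pi$. The discs $B(z_j,3)$ are disjoint, so $m(N)\ge\pi(1+\lfloor d/6\rfloor)$. ∎

## 5. Classification of planar sets

We use three published results about subsets of the plane.

1. A nonempty closed connected set with $(K^s)$ is a point, a segment or a circular arc [CHL, Theorem 1.2].
2. If a closed set has $(K^s)$, then its components with more than one point are covered by a null set that is a union of parallel lines or a union of concentric circles [CHL, Theorem 1.1].
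3. Every finite union of parallel segments has $(K^s)$ [D, Theorem 3]; see also [CHL, §1].

**Corollary 9.**

*(a) The nonempty closed connected planar sets with $(K^s)$ are exactly the points, the segments, and the circular arcs shorter than a semicircle.*

*(b) Let $E\subset\mathbb R^2$ be a nonempty compact set with finitely many components, none of which is a point. Then $E$ has $(K^s)$ if and only if it is a finite union of parallel segments, or a finite union of concentric arcs that misses some line through their common centre.*

*Proof.* Part (a) follows from results 1 and 3 and Theorem 1(a).

In (b), sufficiency follows from result 3 and Theorem 3. For necessity, apply result 2. A null union of parallel lines contains no strip, and a null union of concentric circles contains no annulus. So each component of $E$ lies in a single one of these lines or circles. In the first case $E$ is a finite union of parallel segments. In the second case $E$ lies in finitely many concentric circles, and Theorem 3 provides a line through the centre that misses $E$. ∎
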